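\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Optimal classifier for the Higgs boson CP measurement in $H\to\tau\tau$
decay and its systematics for arbitrary hadronic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neural networks can extract the CP state of the Higgs boson from $H\to\tau\tau$
events with $\tau\to3\pi\nu$ decays. Their model dependence has been estimated by
comparing four hadronic currents. Here the problem is treated analytically for
every spin-one current. The optimal classifier based on the pion momenta is
obtained in closed form, at leading order in $m_\tau^2/m_{\rm vis}^2$. Under two
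symmetry conditions, any network yields confidence regions for the mixing angle
which remain valid if the current is wrong. The sensitivity lost through a wrong
current is bounded for an arbitrary detector, and from both sides for the
polarimetric method. The bounds depend on a fidelity which can be measured in
unpolarised $\tau$ decays, and which invariant mass distributions leave
unconstrained.
\end{abstract}

\section{Introduction}

A CP-odd part of the $\tau$ Yukawa coupling would be evidence of physics beyond
the Standard Model. It would rotate the transverse spin correlation in
$H\to\tau\tau$ decays \cite{Kramer,Desch}, an effect for which ATLAS and CMS now
search \cite{LHC}. Decays through the $a_1$ are attractive because three charged
pions are measured well. Their use as spin analysers, however, requires a hadronic
current which is not known from first principles.

Neural networks (NN) were applied to these decays in \cite{Jozefowicz}. Barberio
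et al.\ \cite{Barberio} obtained areas under the ROC curve (AUC) of $0.604$ for
the $a_1-\rho$ mode and $0.568$ for $a_1-a_1$. They found changes at the per cent
level under Gaussian smearing and among four parameterisations of the current.
The scores were later raised to $0.609$ and $0.580$, and to $0.704$ and $0.683$
when $\tau$ directions were supplied \cite{Lasocha}. Other work uses polarimetric
vectors \cite{Kuhn,Cherepanov}. Most recently, neutrino reconstruction with
normalising flows has given a reported gain in sensitivity of $36\%$
\cite{Polaris}. All these analyses assume a current. The known limit on their
performance, the oracle score $0.782$ \cite{Jozefowicz}, needs the true neutrino
momenta and does not identify the best use of the visible ones.

This paper replaces the trained network of \cite{Barberio,Lasocha} for visible
inputs by the optimal classifier (Result~\ref{r:opt}). It then replaces the
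comparison of four currents by statements valid for all of them
(Results~\ref{r:cover}--\ref{r:data}). Everything is derived analytically, and no
simulation is reported.

Several ingredients are established. These include optimal observables for $\tau$
polarisation \cite{Davier}, collinear decay distributions for definite $\tau$
helicity \cite{Bullock}, numerical integration over the neutrinos \cite{SVfit}
and structure functions \cite{KM}. The information lost with the neutrinos in
$\tau\to\pi\nu$ decays is analysed in \cite{Ai}. That currents with similar
one-dimensional spectra can differ in more dimensions was stressed in \cite{WZ}.

\section{CP Sensitive Amplitudes}

The coupling is $g\,\bar\tau(\cos\phi+i\gamma_5\sin\phi)\tau H$. We work at tree
level with on-shell $H$ and $\tau$, and set $m_\tau=1$. The $\tau$ decays are
$V-A$ and conserve CP. The hadronic system has momentum $Q$, with $q=Q^2$, and a
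spin-one current $J$, so that $Q\cdot J=0$. This is exact for two pions in the
isospin limit and for three pions in the chiral limit. In the hadronic rest frame
$J$ is then a complex three-vector. For two pions it points along their relative
momentum. For three pions it lies in their plane \cite{KM}, and we allow it to be
an arbitrary function of the invariant masses.

Take the rest frame of all the pions, with the hadrons of the $\tau^-$ moving
along $+z$. Let $P$ and $k$ be the $\tau^-$ and neutrino momenta, and write
$P^+=P^0+P^z$, $x=Q^+/P^+$ and $p=P^x+iP^y$. The mass shell conditions give
\[
p=\frac{uv}{x}\,e^{i\alpha},\qquad u=\sqrt{x-q},\qquad v=\sqrt{1-x},\qquad
q\le x\le1,
\]
where $\alpha$ is the neutrino azimuth. With
$P\cdot\sigma=P^0-\vec P\cdot\vec\sigma$ and
$P\cdot\bar\sigma=P^0+\vec P\cdot\vec\sigma$, the light-front spinors \cite{LB}
\[
U=\frac1{\sqrt{P^+}}\begin{pmatrix}1&-p^*\\0&P^+\end{pmatrix},\qquad
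\nu=\frac1{\sqrt{k^+}}\begin{pmatrix}-p^*\\k^+\end{pmatrix}
\]
satisfy $UU^\dagger=P\cdot\sigma$ and $\nu\nu^\dagger=k\cdot\sigma$. The decay
amplitudes for the two $\tau$ helicities form the row
$A=(A_+,A_-)=\nu^\dagger(J\cdot\bar\sigma)U$, which is invariant under boosts
along $z$. In the hadronic rest frame $P^+=\sqrt q/x$ and $k^+=v^2P^+$. With
$J_\pm=J_x\pm iJ_y$ and $J_z$ taken in that frame, matrix multiplication gives
\begin{equation}\label{eq:A}
A_+=vJ_+-\frac{u}{\sqrt q}\,e^{i\alpha}J_z,\qquad
A_-=\frac1x\Big[\frac{(x-2q)v}{\sqrt q}J_z-ue^{i\alpha}J_-
-uv^2e^{-i\alpha}J_+\Big].
\end{equation}

Quantities of the $\tau^+$ decay carry a bar. Its CP image, obtained by reversing
charges and three-momenta, is a $\tau^-$ decay along $+z$ and carries a prime. The
chiral projectors select the terms of the two propagators which are linear in
$m_\tau$, so that
\[
\mathcal M\propto\nu^\dagger(J\cdot\bar\sigma)
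\big[e^{i\phi}P\cdot\sigma-e^{-i\phi}\bar P\cdot\sigma\big]
(\bar J\cdot\bar\sigma)\,\bar\nu .
\]
Choose $\bar U=\epsilon U'^*$ and $\bar\nu=\epsilon\nu'^*$ with
$\epsilon=i\sigma_y$. CP invariance gives
$\bar J\cdot\bar\sigma=\epsilon(J'\cdot\bar\sigma)^T\epsilon^\dagger$ up to a
phase, and hence $\bar U^\dagger(\bar J\cdot\bar\sigma)\bar\nu=A'^T$. With
$S=P^+P'^+$ this leads to
\[
\mathcal M\propto A\big[e^{i\phi}G^\dagger-e^{-i\phi}G^{-1}\big]A'^T,\qquad
G=\bar U^{-1}U=\frac1{\sqrt S}\begin{pmatrix}p'&-S-p'p^*\\1&-p^*\end{pmatrix},
\]
and $m_H^2=2+\tr GG^\dagger$. Now $|p|^2\le1/x$, and
$xx'S=Q^+Q'^+\simeq m_{\rm vis}^2$, where $m_{\rm vis}$ is the mass of all the
pions. The entry $S$ therefore dominates $G$, and
\begin{equation}\label{eq:M}
\mathcal M\propto e^{i\phi}A_-A'_++e^{-i\phi}A_+A'_-,\qquad
xx'=z\equiv m_{\rm vis}^2/m_H^2 .
\end{equation}
The omitted terms have relative order $m_\tau^2/m_{\rm vis}^2$, about $10^{-3}$
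at $m_{\rm vis}=60$~GeV. They are neglected throughout.

\section{Optimal Classifier}

Let $X$ denote the inputs of a classifier. We assume throughout that the selection
has the same efficiency for the scalar and the pseudoscalar, as it does when it is
blind to the relative azimuth of the two decays. Their densities can then be
written $(1\pm t)\mu$, where $\mu$ is the mean density and $\av{t}=0$ under $\mu$.
Let $\xi$ be the quantile rank of a classifier score under $\mu$. With ties broken
at random, it is uniform on $[0,1]$. For two independent events,
\begin{equation}\label{eq:auc}
\AUC=\big\langle(1+t_1)(1-t_2)\,\mathbf 1_{\xi_1>\xi_2}\big\rangle
=\tfrac12+2\av{t\,\xi}.
\end{equation}
This is largest when events are ranked by $t$, and it never exceeds
$\frac12+\av{|t|}$. If an angle $\varphi^*$ is distributed as
$1\pm\lambda\cos\varphi^*$, the score $\cos\varphi^*$ has
$\xi=1-|\varphi^*|/\pi$, and
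\begin{equation}\label{eq:cos}
\AUC=\tfrac12+4\lambda/\pi^2 .
\end{equation}

Now let $X$ consist of the exact pion momenta in their common rest frame, up to
rotations. They fix $q$, $q'$ and $z$ and, for a given current, $J$ and $J'$. At
fixed $Q$ the neutrino phase space is isotropic in the hadronic frame, so it is
proportional to $dk^+d\alpha\propto dx\,d\alpha/x^2$. The Higgs mass constraint
then leaves the measure
\[
\frac{dx\,dx'}{x^2x'^2}\,\delta\Big(\frac z{xx'}-1\Big)\ \longrightarrow\
\frac1z\,\frac{dx}x,\qquad x'=\frac zx,
\]
between $x_1=\max(q,z)$ and $x_2=\min(1,z/q')$.

Let $w$ be the probability that a decay configuration passes the selection,
averaged over Higgs production. It depends on neither $\phi$ nor the currents.
Without cuts $w=1$. For cuts on visible transverse momenta, $w$ is independent of
$\alpha$ and $\alpha'$ in the collinear approximation. In these cases we need only
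the averages over $\alpha$ of $|A_\pm|^2$ and $A_+A_-^*$. From (\ref{eq:A}) they
are, respectively,
\begin{align}
D_+&=(1-x)|J_+|^2+\frac{x-q}{q}|J_z|^2,\nonumber\\
D_-&=\frac{x-q}{x^2}\Big[(1-x)^2|J_+|^2+|J_-|^2\Big]
+\frac{(1-x)(x-2q)^2}{qx^2}|J_z|^2,\label{eq:DB}\\
B&=\frac{(1-x)(x-2q)\,J_+J_z^*+(x-q)\,J_zJ_-^*}{\sqrt q\,x}.\nonumber
\end{align}
As a check, averaging over the orientation of a unit vector $J$ and integrating
over $x$ gives $(1-q)^2(1+2q)/(6q)$ for both $D_+$ and $D_-$. This is the familiar
factor in the width for a spin-one system.

Squaring (\ref{eq:M}) and integrating gives the following result. Its optimality
statement is the Neyman--Pearson lemma.

\begin{result}\label{r:opt}
For any spin-one currents, and $w$ independent of the neutrino azimuths, the pion
momenta have density $\mu(X)\,[1+\re(e^{-2i\phi}Z)]$, where
\begin{equation}\label{eq:Z}
Z=\frac{\displaystyle 2\int_{x_1}^{x_2}\frac{dx}{x}\,w\,B(x)\,B'(z/x)^*}
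{\displaystyle\int_{x_1}^{x_2}\frac{dx}{x}\,w\,
\big[D_+(x)D'_-(z/x)+D_-(x)D'_+(z/x)\big]} .
\end{equation}
Thus $Z$ is a sufficient statistic for $\phi$. The ROC curve of $t=\re Z$ lies on
or above that of every classifier built from these momenta.
\end{result}

The functions (\ref{eq:DB}) contain only the powers $x^{-2},\dots,x$. For $w=1$,
each term $x^jx'^{\,l}$ in (\ref{eq:Z}) integrates to
\[
z^l\,\frac{x_2^{\,j-l}-x_1^{\,j-l}}{j-l}\quad(j\ne l),\qquad
z^l\ln\frac{x_2}{x_1}\quad(j=l).
\]
The optimal classifier is then a rational expression with a single logarithm. It
needs no training and no choice of pion pairing.

Missing momentum and decay vertices can be added to $X$ by multiplying $w$ by
their conditional density. The azimuthal averages must then be taken with $w$
inside. By (\ref{eq:A}), only its harmonics up to second order in $\alpha$ and in
$\alpha'$ contribute.

\section{Experimental and Theoretical Considerations}

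From now on $J$ is the true, unknown current and $K$ is the current assumed in the
analysis. An incorrect $K$, or an imperfect detector, could displace the measured
angle or reduce the sensitivity. These possibilities are treated in turn.

\subsection{Detector Effects and the Mixing Angle}

Let $X$ be reconstructed inputs, with both charge assignments included in the
$a_1-\rho$ mode. Consider two conditions on production, response and selection.
\begin{itemize}
\item[(C)] They are symmetric under the operation $C$ which reverses all charges
and reflects the event in a plane containing the beam. This is CP followed by a
rotation.
\item[(R)] Rotating the decay of one designated three-prong $\tau$ by an angle
$\gamma$ about its own direction, and then reconstructing, is equivalent in
distribution to applying the corresponding rotation $R_\gamma$ to $X$.
\end{itemize}
Condition (R) allows arbitrary smearing of the other $\tau$, in particular of the
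$\pi^0$.

The rotation sends $J_\pm\to e^{\pm i\gamma}J_\pm$ and $\alpha\to\alpha+\gamma$.
It multiplies $A_+$ by $e^{i\gamma}$ and leaves $A_-$ unchanged. By (\ref{eq:M}),
$R_\gamma$ therefore turns a sample with angle $\phi$ into one with angle
$\phi+\gamma/2$, which is the shift known from \cite{Desch}. The same holds for a
$\tau^+$, whose image rotates by $-\gamma$. Since $C$ preserves the distribution
at $\phi=0$, the involution
\[
T_\phi=R_{2\phi}\,C\,R_{-2\phi}
\]
preserves the distribution at $\phi$, whatever the current.

Take any real function $O(X)$ fixed independently of the data, such as a network
output. It may depend on the tested value of $\phi$. For $N$ independent events set
\[
g_i=O(X_i)-O(T_\phi X_i).
\]
If $\phi$ is the true angle, replacing any $X_i$ by $T_\phi X_i$ reverses $g_i$
and preserves the joint distribution. Given the $|g_i|$, the signs are therefore
independent and fair. Let $\mathcal P(\phi)$ be the fraction of the $2^N$ sign
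choices for which $|\sum\pm g_i|\ge|\sum g_i|$. The observed signs are uniform
among these choices, so $\mathcal P(\phi)\le a$ has probability at most $a$.

\begin{result}\label{r:cover}
Under (C) and (R), the set $\{\phi:\mathcal P(\phi)>a\}$ contains the true mixing
angle with probability at least $1-a$. This holds for every sample size, every
hadronic current and every network, and in the presence of any background
invariant under $C$ and $R_\gamma$. The test of $\phi=0$ needs only (C).
\end{result}

Sign flipping is a standard statistical device \cite{Hemerik}, and CP-odd networks
were proposed for robust tests of CP conservation in \cite{Cruz}. The map $T_\phi$
extends that protection to every mixing angle.

This robustness costs nothing asymptotically. In the setting of
Result~\ref{r:opt}, $T_\phi$ conjugates $\zeta=e^{-2i\phi}Z$. The choice
$O=\im\zeta/(1+\re\zeta)$ makes $g_i$ the derivative of the log-likelihood, so for
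$K=J$ the procedure is the efficient score test.

The test does not distinguish $\phi$ from $\phi+\pi/2$, since $\zeta\to-\zeta$
leaves this reflection unchanged. That discrete choice, and the size of the
region, do depend on the quality of $K$.

\subsection{Systematics from $\tau$ Decay Modelling}

Let $s$ denote $q$ and the Dalitz variables, with normalised distribution
$r_J(s)$. From here on $J(s)$ and $K(s)$ are unit vectors, expressed in a frame
$e_1,e_2,e_3$ attached to the pions, with $e_3$ normal to their plane. The
like-sign pions are ordered by energy in defining this frame, so Bose symmetry is
automatic. Define the fidelity and the overlap by
\begin{equation}\label{eq:F}
F(s)=|J^\dagger K|^2,\qquad F=\int r_J\,F(s)\,ds,\qquad
\Omega=\int\sqrt{r_J\,r_K\,F(s)}\;ds .
\end{equation}
If the model reproduces the mass distributions, then $\Omega\ge F$. For two pions
$F=1$.

Let $n$ be the direction opposite to the neutrino in the hadronic frame. Choosing
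$z$ along $n$ puts $x=1$ in (\ref{eq:A}). Up to a phase, the normalised amplitude
is
\begin{equation}\label{eq:psi}
\psi_J=\sqrt{\frac3{1+2q}}\;\big(J_z,\ \sqrt q\,J_-\big).
\end{equation}
Introduce the spin-one matrix $(\Sigma_n)_{ij}=-i\epsilon_{ijl}n_l$, for which
$\Sigma_n^2=1-nn^T$ and $|J_-|^2=J^\dagger(\Sigma_n^2+\Sigma_n)J$. The density of
$n$ in unpolarised decays, relative to the uniform one, is
\begin{equation}\label{eq:L}
f_J(n)=|\psi_J|^2=J^\dagger L(n)J,\qquad
L(n)=1+\frac{3q}{1+2q}\,\Sigma_n+\frac{3(1-q)}{1+2q}\Big(nn^T-\frac13\Big).
\end{equation}

\paragraph{Arbitrary detector.}
Allow any inputs, any detector response and any selection, with true efficiency
$\mathcal E$. Conditions (C) and (R) are not needed. Let $t_J$ and $t_K$ be the
optimal classifiers for the two currents. The second is what an ideally trained
network learns from a simulation based on $K$.

At fixed $s$, integrate the $2\times2$ spin matrix $\psi_J^\dagger\psi_K$ over all
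decay angles in the $\tau$ frame, in a fixed spin basis. The result commutes with
rotations, so it is a multiple of the identity. Its trace is $J^\dagger K$,
because $L(n)$ averages to $1$. The phase of $K(s)$ is unobservable and can be
chosen to make this trace non-negative. The normalised $H\to\tau\tau$ amplitudes
for the two currents then have scalar product $\Omega\Omega'$ for every $\phi$.
The event densities consequently satisfy
$\int\sqrt{p_Jp_K}\ge\Omega\Omega'$.

By the Cauchy--Schwarz inequality this integral cannot decrease under smearing or
when variables are discarded (see also \cite{Fuchs}). Treat rejection as one extra
outcome, average over the two hypotheses and write $t=\cos\vartheta$ with
$0\le\vartheta\le\pi$. Then
\[
(\Omega\Omega')^2\le
\Big(\int\sqrt{\mu_J\mu_K}\,\cos\frac{\vartheta_J-\vartheta_K}2\Big)^2
\le\int\mu_J\cos^2\frac{\vartheta_J-\vartheta_K}2
\le1-\frac14\int\mu_J\,(t_J-t_K)^2 .
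\]
Restricting the last integral to selected events bounds
$\Delta^2=\av{(t_J-t_K)^2}$.

By (\ref{eq:auc}) the loss of AUC is $2\av{t_Jd}$, where $d=\xi_J-\xi_K$ is the
difference of the ranks under $\mu_J$, and $\av{d^2}\le\frac13$. Write
$t_K=\Phi'(\xi_K)$ with $\Phi$ convex. If the density of $t_K$ is at most
$b\le\infty$, the slope of $\Phi'$ is at least $1/b$, so
\[
\Phi(\xi_J)\ge\Phi(\xi_K)+t_Kd+d^2/(2b).
\]
Both ranks are uniform, so averaging gives $\av{t_Kd}\le-\av{d^2}/(2b)$. The loss
is therefore at most $2\Delta\av{d^2}^{1/2}-\av{d^2}/b$. Related ranking
inequalities appear in \cite{CLV}.

\begin{result}\label{r:loss}
For any two spin-one currents and any detector,
\[
\Delta^2\le\frac{4\,[1-(\Omega\Omega')^2]}{\mathcal E},\qquad
0\le\AUC(t_J)-\AUC(t_K)\le\min\Big(\frac{2\Delta}{\sqrt3},\ b\,\Delta^2\Big),
\]
where both AUC values, and $b$, refer to the true events.
\end{result}

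For bounded $b$, the loss is thus of second order in the error on the current.

\paragraph{Polarimetric method.}
A sharper statement holds when the neutrinos are known and no cuts are applied.
The analysis then uses the polarimetric vector $h_K$, the Bloch vector of
$\psi_K^\dagger$, in place of $h_J$. The spin weight is one plus a bilinear form
in the two true polarimetric vectors \cite{Desch}. Without this weight the two
decays are independent and isotropic. Hence $h_K$ is uniform, and the mean of
$h_J$ at given $h_K$ is $\kappa h_K$, with $\kappa=\av{h_J\cdot h_K}$.

The only effect of a wrong current is therefore to multiply the observed spin
correlation by $\kappa\kappa'$. The mean transverse length of a uniform unit
vector is $\pi/4$, so the acoplanarity of the two polarimetric vectors has
$\lambda=\kappa\kappa'\pi^2/16$ in (\ref{eq:cos}).

To find $\kappa$, use the identity
\[
1-h_J\cdot h_K=2\,|\det(\psi_J,\psi_K)|^2/(f_Jf_K).
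\]
Only the part $J_\perp$ of $J$ orthogonal to $K$ contributes to the determinant,
and $|J_\perp|^2=1-F(s)$. The squared determinant is at most
$|\psi_{J_\perp}|^2f_K$. Averaging with the weight $f_J$ gives
$1-\kappa(s)\le2[1-F(s)]$.

The determinant can also be evaluated. The vectors $K$, $J_\perp/|J_\perp|$ and
$e_3$ are orthonormal, so their components $(J_z,J_-/\sqrt2,J_+/\sqrt2)$ form a
unitary matrix. Each $2\times2$ minor has the modulus of the complementary entry.
For $e_3$ the relevant entry has squared modulus $(1-c^2)/2$, where
$c=n\cdot e_3$. Thus
\begin{equation}\label{eq:kappa}
1-\kappa(s)=\frac{18q}{(1+2q)^2}\,[1-F(s)]\,
\Big\langle\frac{1-c^2}{f_K}\Big\rangle_n ,
\end{equation}
with a uniform average over $n$. Since $\av{f_K}_n=1$, the Cauchy--Schwarz
inequality bounds this average from below by
$\av{\sqrt{1-c^2}}_n^2=\pi^2/16$.

\begin{result}\label{r:pol}
With full kinematics and no cuts, the polarimetric acoplanarity has exactly
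$\AUC=\frac12+\frac14\kappa\kappa'$, where $\kappa=\int r_J\,\kappa(s)\,ds$. For
any two three-pion currents,
\begin{equation}\label{eq:two}
\frac{9\pi^2q}{8(1+2q)^2}\,[1-F(s)]\ \le\ 1-\kappa(s)\ \le\ 2\,[1-F(s)] .
\end{equation}
In particular $\kappa\ge2F-1$.
\end{result}

The constant $2$ cannot be improved. For $K=(e_1+ie_2)/\sqrt2$ and $q\to1$ one has
$f_K\to1+c$, and (\ref{eq:kappa}) attains it. Near the $a_1$ peak, at
$q=\frac12$, the lower constant is $1.39$. There the fidelity fixes the loss of
analysing power to within a factor $1.45$.

\paragraph{Currents with identical mass distributions.}
Two of the four currents compared in \cite{Barberio} were fitted to invariant mass
distributions alone. Such distributions determine $r_J$ at most, and give no
information on $F$.

For any model $K$, consider $J=e_3\times K^*$ with $r_J=r_K$. This current lies in
the pion plane and has the same Dalitz plot at every mass, but $F=0$. By
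(\ref{eq:two}), $\kappa(s)<-0.13$ for all three-pion masses above $0.8$~GeV. In
the $a_1-\rho$ mode the polarimetric analysis would then interchange the scalar
and the pseudoscalar.

The sensitivity from visible momenta is also undetermined by the masses. Take the
$a_1-a_1$ mode with $q=q'=\frac12$ and no cuts. With respect to $dx\,dx'$ and
uniform orientations, the two hypotheses have densities
$18(D_+D'_-+D_-D'_+)\pm36\re BB'^*$.
\begin{enumerate}
\item Let $J=e_1$, with polar angles $(\theta,\chi)$. Then
$B=\sqrt2\,e^{i\chi}\sin\theta\cos\theta\,(3-x-\frac3{2x})$, and
\[
6\int\av{|B|}\,dx=2\sqrt2\int_{1/2}^1\Big|3-x-\frac3{2x}\Big|\,dx=0.412 .
\]
The integrand changes sign at $x=(3-\sqrt3)/2$. Even with $x$ and $x'$ supplied
as inputs, $\av{|t|}=\frac2\pi(0.412)^2$. Every classifier therefore has
$\AUC<0.61$.
\item Let $J=(e_1+ie_2)/\sqrt2$, and let $(\theta,\chi)$ be the polar angles of
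$e_3$. Then
\[
B=-\frac{e^{i\chi}\sin\theta}{\sqrt2\,x}
\big[(1-x)^2(1-\cos\theta)+(x-\tfrac12)(1+\cos\theta)\big].
\]
Averaging $6B$ over $\cos\theta$ and integrating over $x$ gives
$-\frac{3\pi}{2\sqrt2}\big(\frac{\ln2}2-\frac18\big)e^{i\chi}=-0.738\,e^{i\chi}$.
By (\ref{eq:cos}), the visible score $\cos(\chi-\chi')$ alone has
$\AUC=\frac12+\frac4{\pi^2}(0.738)^2>0.72$.
\end{enumerate}

These currents are not proposed as realistic. They show that the stability
observed in \cite{Barberio} cannot be inferred from agreement of mass spectra.
Table~\ref{tab} collects the values.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|l|c|}
\hline
Method & Mode & True current & AUC\\
\hline
Visible, NN of \cite{Barberio} & $a_1-a_1$ & four parameterisations & $0.563$--$0.567$\\
\hline
Visible, optimal & $a_1-a_1$ & $e_1$, at $q=1/2$ & $<0.61$\\
Visible, optimal & $a_1-a_1$ & $(e_1+ie_2)/\sqrt2$, at $q=1/2$ & $>0.72$\\
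Polarimetric, any $K$ & $a_1-a_1$ & any with $F\ge0.95$ & $>0.70$\\
Polarimetric, any $K$ & $a_1-\rho$ & any with $F\ge0.95$ & $\ge0.725$\\
Polarimetric, any $K$ & $a_1-\rho$ & $e_3\times K^*$, $m_{3\pi}>0.8$ GeV & $<0.47$\\
\hline
\end{tabular}
\caption{Dependence of the AUC on the current. The first row is the simulation of
\cite{Barberio}, with all input features and with cuts. The other rows are
analytic bounds without cuts.}
\label{tab}
\end{table}

\paragraph{Measuring the fidelity.}
Equation (\ref{eq:L}) can be inverted. Define
\[
\tilde L(n)=\frac13+\frac{1+2q}{2q}\,\Sigma_n
+\frac{5(1+2q)}{2(1-q)}\Big(nn^T-\frac13\Big).
\]
Decompose $JJ^\dagger=\frac13+\frac12\Sigma_m+\Theta$, with $m$ a real vector and
$\Theta$ real, symmetric and traceless. Then
$f_J=1+[3q\,m\cdot n+3(1-q)\,n^T\Theta n]/(1+2q)$. The uniform averages
$\av{(m\cdot n)n}_n=m/3$ and
$\av{(n^T\Theta n)(nn^T-\frac13)}_n=2\Theta/15$ give
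\[
\av{f_J\tilde L}_n=JJ^\dagger,\qquad
\tr\tilde L^2=\Lambda(q)\equiv\frac13+\frac{(1+2q)^2}{2q^2}
+\frac{25(1+2q)^2}{6(1-q)^2}.
\]
This is the structure function projection of \cite{KM} in matrix form, and such
moments have been measured \cite{SF}. Using it for a fidelity follows the idea of
direct fidelity estimation \cite{Flammia}. Related collider applications are
discussed in \cite{Nguyen}.

The model can also be dispensed with. In a cell of $s$, let $W$ be the mean of
$JJ^\dagger$, with leading eigenvector $K_0$ and eigenvalue $1-\eta>\frac12$. The
mean of $\tilde L$ over $N$ decays in the cell is $W+\delta W$, and the expected
squared Frobenius norm of $\delta W$ is at most $\av\Lambda/N$. Take $K$ to be the
leading eigenvector of $W+\delta W$, so that $F=K^\dagger WK$ in the cell. Put
$y=1-|K_0^\dagger K|^2$. The spectral gap of $W$ and the maximality of $K$ imply
\[
(1-2\eta)\,y\le1-\eta-F\le\tr\big[\delta W(KK^\dagger-K_0K_0^\dagger)\big]
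\le\|\delta W\|\sqrt{2y}.
\]
Eliminating $y$ gives $1-\eta-F\le2\|\delta W\|^2/(1-2\eta)$.

\begin{result}\label{r:data}
The fidelity $F$ of any model with the true current is the mean of
$K^\dagger\tilde L(n)K$ over unpolarised decays. For the current estimated from
$N$ such decays in a cell, the expected value of $1-F$ is at most
\[
\eta+\frac{2\av\Lambda}{(1-2\eta)N}.
\]
\end{result}

Since $\Lambda(\frac12)=75$, the second term is about $0.0015$ for $10^5$ decays
in a small cell at the $a_1$ peak. The pole of $\Lambda$ at $q=1$ is cancelled by
the factor $(1-q)^2$ in the rate. The term $\eta$ vanishes with the cell size
wherever $JJ^\dagger$ is continuous. With $r_K$ taken from the same data,
Results~\ref{r:loss} and \ref{r:data} show that the optimal AUC can be approached
without any resonance model.

\section{Potential Improvements}

The AUC of (\ref{eq:Z}) has not been evaluated for the {\tt TAUOLA} currents. Its
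margin over the published visible-input networks cannot be negative within the
stated approximations, but finding its size requires numerical integration.
Result~\ref{r:opt} also assumes exact pion momenta, so it does not supersede
detector-level methods such as \cite{Polaris}. For those, $Z$ is a natural input.

Real trackers satisfy (C) and (R) only approximately, because of charge-dependent
interactions and anisotropic resolutions. These departures remain experimental
systematics. Result~\ref{r:loss} is a worst case over all detectors, and for
visible inputs alone it is informative only when $\Omega$ is very close to one.

Result~\ref{r:data} assumes a known neutrino direction and data corrected for
acceptance and background. If the direction is unknown, the moments can be taken
with respect to the laboratory direction, with known dilution factors \cite{KM}
and larger variance. QED radiation and a spin-zero part of the current are not
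included in the bounds.

\section{Conclusion}

The neutrinos in hadronic $H\to\tau\tau$ decays can be integrated out for an
arbitrary spin-one current. This gives a closed-form classifier which no network
using the same pion momenta can outperform at the order considered. Under two
symmetry conditions, confidence regions for the mixing angle remain valid whatever
the current. The sensitivity, and the choice between scalar and pseudoscalar, are
controlled by the fidelity of the assumed current. Mass spectra do not constrain
this fidelity, but one angular average over unpolarised $\tau$ decays measures it.

\begin{thebibliography}{99}
\bibitem{Kramer} M.~Kr\"amer, J.~H.~K\"uhn, M.~L.~Stong, P.~M.~Zerwas, Z. Phys. C
64 (1994) 21; G.~R.~Bower, T.~Pierzcha{\l}a, Z.~Was, M.~Worek, Phys. Lett. B 543
(2002) 227.
\bibitem{Desch} K.~Desch, A.~Imhof, Z.~Was, M.~Worek, Phys. Lett. B 579 (2004) 157.
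\bibitem{LHC} CMS Collaboration, JHEP 06 (2022) 012 and arXiv:2606.03510; ATLAS
Collaboration, Eur. Phys. J. C 83 (2023) 563.
\bibitem{Jozefowicz} R.~J\'ozefowicz, E.~Richter-Was, Z.~Was, Phys. Rev. D 94
(2016) 093001.
\bibitem{Barberio} E.~Barberio, B.~Le, E.~Richter-Was, Z.~Was, D.~Zanzi,
J.~Zaremba, Phys. Rev. D 96 (2017) 073002, arXiv:1706.07983.
\bibitem{Lasocha} K.~Lasocha, E.~Richter-Was, D.~Tracz, Z.~Was, P.~Winkowska,
arXiv:1812.08140.
\bibitem{Kuhn} J.~H.~K\"uhn, Phys. Rev. D 52 (1995) 3128.
\bibitem{Cherepanov} V.~Cherepanov, E.~Richter-Was, Z.~Was, arXiv:1811.03969;
V.~Cherepanov, C.~Veelken, arXiv:2311.10490.
\bibitem{Polaris} D.~Winterbottom, L.~Russell, arXiv:2608.10961.
\bibitem{Davier} M.~Davier, L.~Duflot, F.~Le Diberder, A.~Roug\'e, Phys. Lett. B
306 (1993) 411.
\bibitem{Bullock} B.~K.~Bullock, K.~Hagiwara, A.~D.~Martin, Nucl. Phys. B 395
(1993) 499.
\bibitem{SVfit} L.~Bianchini et al., Nucl. Instrum. Meth. A 862 (2017) 54.
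\bibitem{KM} J.~H.~K\"uhn, E.~Mirkes, Z. Phys. C 56 (1992) 661; erratum, Z. Phys.
C 67 (1995) 364.
\bibitem{Ai} T.~Ai, Q.~Bi, Y.~He, Z.~Li, J.~Liu, X.-P.~Wang, arXiv:2607.28346.
\bibitem{WZ} Z.~Was, J.~Zaremba, Eur. Phys. J. C 75 (2015) 566.
\bibitem{LB} G.~P.~Lepage, S.~J.~Brodsky, Phys. Rev. D 22 (1980) 2157.
\bibitem{Hemerik} J.~Hemerik, J.~J.~Goeman, L.~Finos, J. R. Stat. Soc. B 82 (2020)
841.
\bibitem{Cruz} S.~S\'anchez Cruz et al., arXiv:2405.13524.
\bibitem{Fuchs} C.~A.~Fuchs, J.~van de Graaf, IEEE Trans. Inf. Theory 45 (1999)
1216.
\bibitem{CLV} S.~Cl\'emen\c{c}on, G.~Lugosi, N.~Vayatis, Ann. Statist. 36 (2008)
844.
\bibitem{SF} OPAL Collaboration, Z. Phys. C 75 (1997) 593; CLEO Collaboration,
Phys. Rev. D 61 (2000) 052004.
\bibitem{Flammia} S.~T.~Flammia, Y.-K.~Liu, Phys. Rev. Lett. 106 (2011) 230501.
\bibitem{Nguyen} H.-C.~Nguyen, G.~Tetlalmatzi-Xolocotzi, C.~Diez Pardos,
O.~G\"uhne, M.~Kleinmann, arXiv:2604.27130.
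\end{thebibliography}
\end{document}
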